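\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\D}{\mathrm{d}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\N}{\mathbb N}
\renewcommand{\Pr}[1]{\mathbb{P}\bigl(#1\bigr)}

\begin{document}

\title{Random dense countable sets:\\ a back-and-forth proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson proved that any two stationary random dense countable sets with
independent fragments can be coupled so as to coincide. We give a short,
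self-contained proof. The two sets are enumerated back and forth, each
imitating in distribution the choices of the other. Neither Poisson
processes nor duality for measures with given marginals are needed.
\end{abstract}

\section*{Introduction}

The local minimizers of a Brownian path on $(0,1)$ form a dense countable
set $M$. So does the range $S=\{U_1,U_2,\dots\}$ of a sequence of independent
uniform random variables. Tsirelson \cite{T1} found that the path and the
sequence can be coupled so that $M=S$ almost surely, and then explained this
coincidence by a general theorem \cite{T2}, published in \cite{T3}. (See
Sect.~\ref{sect1} for the definitions, and \cite{VW} for a recent
application.)

\begin{thm}
If two random dense countable subsets of $(0,1)$ are stationary and satisfy
the independence condition, then they are identically distributed.
\end{thm}

We give a new proof of this theorem and of its more general form
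\cite[Th.~1.8]{T2}, in which a hitting condition replaces stationarity.

The earlier proofs known to us, those of \cite{T2} and \cite{T3}, compare a
given set with $S$ by means of two substantial tools. One is a duality theorem
for measures with given marginals, which yields uniformly distributed points
of the set. In \cite{T2} this is an extension of Strassen's theorem, derived
from a subsequence theorem of Aldous and applied conditionally with the help
of measurable uniformization; in \cite{T3} it is Kellerer's theorem \cite{Ke}.
The other tool is the main lemma of \cite{T1}, which embeds a sequence into a
Poisson process on a strip, and exhausts that process when the sum of the
conditional densities diverges.

Both tools can be dropped if two given sets are compared directly with each
other. The first set names its first unused point. The second set answers
with a point of its own, chosen so that the two lists made so far have the
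same joint distribution. Then the roles are exchanged, and so on. In the limit
the two sets have identically distributed enumerations, which gives the
coupling. The answer is produced by an explicit rule: inspect the points one
by one, and accept each with the largest probability that the target
distribution still allows. Independence serves only to show that the rule
stops. The prerequisites are the theorems of Fubini and Radon--Nikodym,
existence of conditional distributions, and continuity of translations in
$L_1$.

The ingredients have a history. Back-and-forth is the classical method of
proving Cantor's theorem on countable dense linear orders. The acceptance rule
is the filling scheme of Chacon and Ornstein \cite{CO} and Rost \cite{Ro},
known also as greedy rejection sampling \cite{HJMR}; a similar exhaustion is
used in shift-coupling \cite{Th}. Taking the first unused point at every
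second step is a device of \cite[Sect.~5]{T2}, where the remaining steps add
independent uniform points. Lemma~\ref{indep} develops the Fubini argument
that opens \cite[Sect.~5]{T3}, and the easy Proposition~\ref{stat} is proved
essentially as in \cite{T2}. The contribution of this note is the symmetric
scheme of Lemma~\ref{imitate} and Proposition~\ref{baf}. No result of
\cite{T1,T2,T3} is used.

\section{Definitions and statements}\label{sect1}

We keep the framework of \cite{T2}. Probability spaces are standard, and
$\mes$ denotes Lebesgue measure. A \emph{random dense countable subset} of an
interval is an almost surely dense set of the form
$X(\om)=\{X_1(\om),X_2(\om),\dots\}$, where the random variables $X_k$ take
pairwise different values in the interval. Any such sequence $(X_k)_k$ that
represents $X$ almost surely is an \emph{enumeration} of $X$. A
\emph{selector} of $X$ is a random variable that belongs to $X$ almost surely.

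Two such sets $X,X'$, defined on $(\Om,P)$ and $(\Om',P')$, are
\emph{identically distributed} if some probability measure $J$ on
$\Om\times\Om'$ with marginals $P,P'$ satisfies $X(\om)=X'(\om')$ for
$J$-almost all $(\om,\om')$.

From now on `random set' means `random dense countable subset of $(0,1)$'.

\begin{definition}
A random set $X$ satisfies the \emph{independence condition} if
$\Pr{t\in X}=0$ for every $t$ and, for every partition
$0=t_0<\dots<t_n=1$, the fragments $X\cap(t_{i-1},t_i)$ have enumerations that
are $n$ independent random sequences.
\end{definition}

The enumerations may depend on the partition.

\begin{definition}
A random set $X$ satisfies the \emph{hitting condition} if for every Borel set
$A\subset(0,1)$,
\[
\Pr{X\cap A\ne\emptyset}=
\begin{cases}
0 &\text{if } \mes A=0,\\
1 &\text{if } \mes A>0.
\end{cases}
\]
\end{definition}

Condition (1.7) of \cite{T2} asks in addition that $X\cap A$ be almost surely
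infinite in the second case. Hence the next theorem contains
\cite[Th.~1.8]{T2}.

\begin{theorem}\label{general}
Any two random sets satisfying the independence and hitting conditions are
identically distributed. Each of them is distributed like $S$.
\end{theorem}

\begin{definition}
A random set $X$ on $\Om$ is \emph{stationary} if $\Pr{t\in X}=0$ for every
$t$, and $X$ is distributed like its random rotation
\[
(\om,s)\mapsto X(\om)+s \pmod 1,
\]
defined on $(\Om\times(0,1),P\times\mes)$.
\end{definition}

\begin{proposition}\label{stat}
Stationarity implies the hitting condition.
\end{proposition}

Theorem~\ref{general} and Proposition~\ref{stat} are proved in
Sect.~\ref{sect4}. Together they give the theorem of the Introduction, which
is \cite[Th.~1.11]{T2}.

\section{Independence and new points}\label{sect2}

The hitting condition concerns a fixed target. We need targets that depend on
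finitely many points of the random set itself. For a Borel set
$C\subset(0,1)^n\times(0,1)$ and $y=(y_1,\dots,y_n)$ write
$C_y=\{z:(y,z)\in C\}$. We allow $n=0$, in which case $y$ is the empty tuple.

\begin{definition}
A random set $X$ has the \emph{extension property} if for every $n\ge0$ and
every Borel set $C\subset(0,1)^n\times(0,1)$, almost surely, all $y\in X^n$
satisfy
\begin{equation}\label{ext}
X\setminus\{y_1,\dots,y_n\}\text{ meets }C_y
\quad\Longleftrightarrow\quad \mes C_y>0 .
\end{equation}
\end{definition}

\begin{example}\label{sample}
The set $S$ has the extension property. Indeed, for each of the countably many
tuples $y=(U_{k_1},\dots,U_{k_n})$, the remaining $U_k$ form an infinite
uniform sample independent of $y$.
\end{example}

\begin{lemma}\label{indep}
The independence and hitting conditions imply the extension property.
\end{lemma}

\begin{proof}
Fix $C$, and let $I=(a,b)$ with rational $0<a<b<1$. The independence condition
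provides an enumeration $(\xi_k)_k$ of $X\cap I$ and, independent of it, a
sequence $(\eta_k)_k$ listing $X\setminus I$. For a nonrandom $y$, the hitting
condition applied to $C_y\cap I$ says that almost surely
\begin{equation}\label{local}
\{\xi_1,\xi_2,\dots\}\text{ meets }C_y
\quad\Longleftrightarrow\quad \mes(C_y\cap I)>0 .
\end{equation}
By independence and Fubini's theorem, \eqref{local} also holds almost surely
for $y=(\eta_{k_1},\dots,\eta_{k_n})$. There are countably many choices of $I$
and $k_1,\dots,k_n$. So, outside a single null event, for every $y\in X^n$ and
every such $I$ containing none of $y_1,\dots,y_n$, the set $X\cap I$ meets
$C_y$ if and only if $\mes(C_y\cap I)>0$. For a given $y$ these intervals form
a countable family with union $(0,1)\setminus\{y_1,\dots,y_n\}$, and
\eqref{ext} follows.
\end{proof}

\section{Selectors with a given joint distribution}\label{sect3}

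\begin{lemma}\label{imitate}
Let $X=\{X_1,X_2,\dots\}$ and $X'$ be random sets with the extension property.
Let $Y=(Y_1,\dots,Y_n)$ and $Y'=(Y'_1,\dots,Y'_n)$ be tuples of selectors of
$X$ and $X'$ respectively, having the same distribution. Let $Z'$ be a
selector of $X'$ that almost surely differs from $Y'_1,\dots,Y'_n$. Finally,
let $V_1,V_2,\dots$ be independent uniform random variables on the probability
space of $X$, independent of $\bigl(Y,(X_k)_k\bigr)$.

Then $X$ has a selector $Z$, a measurable function of $Y$, $(X_k)_k$ and
$(V_k)_k$, such that $(Y,Z)$ and $(Y',Z')$ have the same distribution.
\end{lemma}

\begin{proof}
Put $W_k=(Y,X_k)$. Choose a finite measure $m$ on $(0,1)^{n+1}$ with respect
to which $(Y',Z')$ and all $W_k$ have densities; a weighted sum of their
distributions will do. All densities below are finite nonnegative Borel
functions, taken with respect to $m$.

\emph{The rule.} Let $g_0$ be the density of $(Y',Z')$. We define a random
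index $\tau\le\infty$ and functions $f_k,g_k$ for $k\ge1$ by
\begin{gather*}
\tau=\inf\{k\ge1: V_k\,f_k(W_k)<g_{k-1}(W_k)\},\\
f_k=\text{the density of the measure } B\mapsto\Pr{\tau\ge k,\ W_k\in B},\\
g_k=(g_{k-1}-f_k)^+ .
\end{gather*}
This is a recursion in $k$, since the event $\{\tau\ge k\}$ involves only
$f_j,g_{j-1},W_j,V_j$ for $j<k$. One may think of $f_k$ as the supply at step
$k$ and of $g_k$ as the demand left after it. On $\{\tau<\infty\}$ put
$Z=X_\tau$.

As $V_k$ is independent of the pair formed by $W_k$ and the event
$\{\tau\ge k\}$, every Borel set $B$ satisfies
\[
\Pr{\tau=k,\ W_k\in B}=\int_B\min(f_k,g_{k-1})\,\D m
=\int_B(g_{k-1}-g_k)\,\D m .
\]
The functions $g_k$ decrease to a limit $g$, and summing over $k$ we get
\begin{equation}\label{balance}
\Pr{(Y',Z')\in B}=\Pr{\tau<\infty,\ (Y,Z)\in B}+\int_B g\,\D m .
\end{equation}
It suffices to prove that $\int g\,\D m=0$: then \eqref{balance} shows both
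that $\tau<\infty$ almost surely and that $(Y,Z)$ has the required
distribution.

\emph{No demand is left.} Consider the nonrandom Borel sets
\[
C=\{g>0\},\qquad D=\{y:\mes C_y>0\},\qquad E=D\times(0,1).
\]
If $W_k\in C$ then $g_k(W_k)>0$, that is, $f_k(W_k)<g_{k-1}(W_k)$, and so
$\tau\le k$. By the extension property of $X$, almost surely on $\{Y\in D\}$
some $W_k$ belongs to $C$; hence $\tau<\infty$ there. For $B=E$, therefore,
\eqref{balance} reads
\[
\Pr{Y'\in D}=\Pr{Y\in D}+\int_E g\,\D m ,
\]
whence $\int_E g\,\D m=0$.

By the extension property of $X'$, almost surely $(Y',Z')\in C$ implies
$Y'\in D$. Thus the left-hand side of \eqref{balance} vanishes for
$B=C\setminus E$, whence $\int_{C\setminus E}g\,\D m=0$. Since $g=0$ outside
$C$, we have $\int g\,\D m=0$.
\end{proof}

\section{Proving the theorems}\label{sect4}

\begin{proposition}\label{baf}
Any two random sets with the extension property are identically distributed.
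\end{proposition}

\begin{proof}
Fix enumerations $X=\{X_1,X_2,\dots\}$ on $\Om$ and
$X'=\{X'_1,X'_2,\dots\}$ on $\Om'$. Multiply each of the two spaces by
$\bigl((0,1),\mes\bigr)^{\N\times\N}$, so that each carries an infinite array
of independent uniform variables. The extension property is unaffected.

We construct selectors $Y_1,Y_2,\dots$ of $X$ and $Y'_1,Y'_2,\dots$ of $X'$
such that, for every $n$, the tuples $(Y_1,\dots,Y_n)$ and $(Y'_1,\dots,Y'_n)$
have the same distribution and use only the first $n$ rows of the arrays.
Suppose this is done for some $n\ge0$.

If $n$ is even, let $Y'_{n+1}$ be the first $X'_k$ not among
$Y'_1,\dots,Y'_n$. Lemma~\ref{imitate}, applied with $Z'=Y'_{n+1}$ and with
row $n+1$ as $(V_k)_k$, gives $Y_{n+1}=Z$. If $n$ is odd, exchange the roles:
$Y_{n+1}$ is the first $X_k$ not among $Y_1,\dots,Y_n$, and the lemma gives
$Y'_{n+1}$.

After $2k$ steps the two lists contain $X_1,\dots,X_k$ and $X'_1,\dots,X'_k$
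respectively. Therefore, almost surely,
\[
X=\{Y_1,Y_2,\dots\},\qquad X'=\{Y'_1,Y'_2,\dots\},
\]
and the sequences $(Y_n)_n$, $(Y'_n)_n$ have the same distribution $\nu$ on
$(0,1)^\N$.

Let $P_y$ be the conditional distribution of $\om\in\Om$ given $(Y_n)_n=y$,
and $P'_y$ that of $\om'\in\Om'$ given $(Y'_n)_n=y$. The measure
\[
J=\int (P_y\times P'_y)\,\nu(\D y)
\]
has marginals $P,P'$. For $\nu$-almost every $y$ we have
$X(\om)=\{y_1,y_2,\dots\}=X'(\om')$ almost everywhere with respect to
$P_y\times P'_y$. Hence $X(\om)=X'(\om')$ for $J$-almost all $(\om,\om')$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{general}}]
The given sets have the extension property by Lemma~\ref{indep}, and $S$ has
it by Example~\ref{sample}. Apply Proposition~\ref{baf}.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{stat}}]
We work modulo $1$. For a Borel set $A$ and a nonrandom dense countable set
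$L$, put
\[
H=\{s: L+s\text{ meets }A\}=\bigcup_{l\in L}(A-l).
\]
If $\mes A=0$ then $\mes H=0$. Suppose $\mes A>0$. The continuous function
$t\mapsto\mes\bigl((A-t)\setminus H\bigr)$ vanishes on $L$, hence everywhere.
Its integral equals $(\mes A)(1-\mes H)$, so $\mes H=1$.

Taking $L=X(\om)$ and integrating over $\om$, we see that the random rotation
of $X$ satisfies the hitting condition. A stationary $X$ is distributed like
this rotation, and so has the same hitting probabilities.
\end{proof}

The proof is complete. We close by recovering the example that motivated the
theorem.

\begin{example}
Recall that the Brownian minimizer on a given interval $[a,b]$ is almost
surely unique, is determined by the increments on $[a,b]$, and has the arcsine
density, which is at least $2/\bigl(\pi(b-a)\bigr)$. A fragment of $M$
consists of the minimizers on the rational subintervals of the corresponding
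interval. It follows that $M$ satisfies the independence condition and almost
surely misses any given null set. If $\mes A>0$, the independent minimizers on
the intervals $I_j=[(j-1)/N,\,j/N]$ give
\[
\Pr{M\cap A=\emptyset}\le\prod_{j=1}^N\Bigl(1-\frac{2N}{\pi}\mes(A\cap
I_j)\Bigr)\le\exp\Bigl(-\frac{2N}{\pi}\mes A\Bigr)
\]
for every $N$. Thus $M$ satisfies the hitting condition, and by
Theorem~\ref{general} it is distributed like $S$.
\end{example}

\end{document}
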